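\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Getting rid of handles on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimensions at least fifteen, the least number of handles in a convex handle decomposition of a closed contact manifold is determined by the homotopy class of the contact structure, up to an error of at most ten. In particular, every homotopically standard contact sphere in these dimensions, tight or not, can be built from at most twelve handles. The main step is to show that any closed connected Legendrian can be placed on the page of an open book at the price of four handles.
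\end{abstract}

\maketitle

\section{Introduction}

A handle decomposition is most useful when it can be made small. For smooth manifolds of high dimension, this is what Smale's h-cobordism theorem accomplishes. For Weinstein domains of dimension at least six, Lazarev \cite{La} proved that at most two handles are needed beyond the smooth minimum.

Contact manifolds have a handle theory as well. Following Eliashberg and Gromov \cite{EG}, call a Morse function on $(M^{2n+1},\xi)$ \emph{convex} if it has a gradient-like contact vector field. The resulting surgery theory was developed by Giroux \cite{Gi91} in dimension three and by Sackel \cite{Sa} in general; see also Honda and Huang \cite{HH}. Convex Morse functions correspond to supporting Weinstein open books, which exist by Giroux and Mohsen \cite{Gi02} or by convex hypersurface theory \cite{BCHH}. Their uniqueness up to stabilization is studied in \cite{BHH}. Both existence proofs work at a very small scale, and neither gives a topological bound on the number of handles.

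The difficulty sits in the middle dimension. Handles of index at most $n$ behave like Weinstein handles, so Lazarev's theorem reduces their number to roughly what the topology of the page requires. To reduce that topology, one must remove $n$-handles against $(n+1)$-handles. Such a pair may cancel smoothly without cancelling in the contact category \cite[Section 9]{Sa}. We show that in high dimensions a bounded number of extra pairs always suffices.

\subsection{Counting handles}

Write $\Crit(M,\xi)$ for the least number of critical points of a convex Morse function. All contact structures are cooriented, and $M$ is always closed and connected.

\begin{thm}[proved in Section \ref{sec:count}] \label{thm:main}
Let $\xi_0$ and $\xi$ be contact structures on $M^{2n+1}$, $n\geq 7$, which are homotopic as almost contact structures. If $\xi_0$ is supported by a Weinstein open book with page $W$, then $\xi$ is supported by one whose page is diffeomorphic to $W$ with five $n$-handles attached along null-homotopic spheres. Moreover,
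$$|\Crit(M,\xi)-\Crit(M,\xi_0)|\leq 10.$$
\end{thm}

The standard sphere has an open book whose page is a ball, so we obtain the following.

\begin{cor}
For $n\geq 7$, every homotopically standard contact structure on $S^{2n+1}$ has a convex Morse function with at most twelve critical points. It is supported by a Weinstein open book whose page is homotopy equivalent to a wedge of five $n$-spheres.
\end{cor}

No fillability or tightness is assumed, and the constants do not depend on the dimension. By contrast, the number of critical points of a Weinstein Lefschetz fibration has categorical lower bounds which can grow with the dimension \cite{BC}. The related three-dimensional invariant is the support norm of Etnyre and Ozbagci \cite{EO}.

\begin{rmk}
Some error term is necessary. If there are only two critical points, then any compact set missing the maximum flows backwards into a Darboux ball, so $\xi$ is tight. We do not know the best constant, nor whether the theorem holds for $2\leq n\leq 6$.
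\end{rmk}

\subsection{Legendrians on pages}

We say that a Legendrian \emph{lies on a page} if it is isotopic to the lift of an embedded exact Lagrangian in that page. Theorem \ref{thm:main} follows quickly from the next result.

\begin{thm}[proved in Section \ref{sec:page}] \label{thm:page}
Let $(M^{2n+1},\xi)$, $n\geq 7$, be supported by a Weinstein open book with page $W$, and let $\Lambda\subset M$ be a closed connected Legendrian. Then $\Lambda$ lies on the page $F$ of a supporting Weinstein open book, where $F$ is diffeomorphic to $W$ with four $n$-handles attached along null-homotopic spheres.
\end{thm}

No bound of this kind holds in dimension three. A knot on a page with first Betti number $r$ lies on a Heegaard surface of genus $r$, and so has tunnel number at most $r$.

\subsection{The method}

We slice $\Lambda$ into a movie of Legendrians in the binding. After some preparation, the only events that prevent $\Lambda$ from lying on the page are crossing changes and one final cap. Each crossing change could be absorbed by a positive stabilization, but there may be arbitrarily many of them.

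We observe that less than a stabilization is needed. It is enough to have a \emph{slot}: an $n$-handle, followed by an $(n+1)$-handle which restores the dividing set, through which the Legendrian is threaded once. The $n$-handle of a slot may cancel an $(n-1)$-handle, and then it adds nothing to the topology of the page. We construct open books of the standard sphere whose pages have middle Betti number three and which contain arbitrarily many consecutive slots. They come from a nested family of solid tori, each null-homotopic in the preceding one, all assembled from the same three balls.

\subsection{Outline}
\begin{itemize}
\item Section \ref{sec:background} - We recall contact handles and fix language for Legendrians with boundary.
\item Section \ref{sec:movies} - We decompose a Legendrian into elementary events.
\item Section \ref{sec:slots} - We show that a slot absorbs a crossing change.
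\item Section \ref{sec:ladders} - We reduce the supply of slots to a problem about Lagrangian fillings in lower dimension.
\item Section \ref{sec:staircase} - We solve that problem. This is where $n\geq 7$ is used.
\item Section \ref{sec:proofs} - We prove the main theorems.
\end{itemize}

\section{Background on handles and Legendrians} \label{sec:background}

\subsection{Contact handles and open books}

For a Weinstein domain $(F,\lambda)$, let $H(F)$ be the contact handlebody $(F\times[-1,1],dz+\lambda)$ with its corners rounded. An open book is called Weinstein if one of its pages is. In $\OB(F,\phi)$, the Reeb flow increases the angle and has return map $\phi$.

Let $Y^{2n+1}$ be a compact contact manifold with convex boundary $R_+\cup_\Gamma R_-$. Near $\Gamma$ we use coordinates in which the contact form is
$$\alpha_\Gamma+u\,dt,$$
with $Y=\{t\leq 0\}$ and $u>0$ on $R_+$. If $\Sigma\subset\Gamma$ is Legendrian and $\gamma$ is a curve in the $(t,u)$-plane, then $\Sigma\times\gamma$ becomes Legendrian after a correction by the Reeb flow of $\Gamma$. We use this to round corners without comment. The trace of a Legendrian regular homotopy in $\Gamma$ with Hamiltonian $h$ is Legendrian if we set $u=-h$.

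A \textbf{proper Legendrian} in $Y$ is a compact Legendrian of the form $\Sigma\times\{u=0\}$ near $\partial Y$. Isotopies of proper Legendrians may move $\Sigma$ within $\Gamma$. Let $E\subset R_+$ be a Lagrangian disk with Legendrian boundary. Its lift can be pushed into $Y$, giving a proper Legendrian $E^\downarrow$, or into an exterior collar, giving $E^\uparrow$. The \textbf{thin double} $E^\downarrow\cup E^\uparrow$ is a standard unknot, and it can be shrunk into a Darboux ball within a neighborhood of $E$; compare \cite{CE}.

We use the following facts from \cite[Sections 6--9]{Sa}; see also \cite{HH,CoMa,vK}. The regions $R_\pm$ are only required to be Liouville.

\begin{enumerate}
\item[(H1)] Attaching a contact handle of index at most $n$ to $H(F)$ amounts to attaching a Weinstein handle to $F$. In general, an $n$-handle is attached along a Legendrian sphere $K\subset\Gamma$. It adds the elementary Weinstein cobordism $W_K$ to both $R_\pm$, and its belt sphere consists of the two copies of the cocore.
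\item[(H2)] An $(n+1)$-handle is an $n$-handle turned upside down. It is attached along a pair of Lagrangian disks in $R_+$ and $R_-$ with common boundary, and removes neighborhoods of these disks. It leaves a Legendrian \textbf{dual sphere} in the new dividing set.
\item[(H3)] If $M=H(F)\cup H(F')$, glued along the convex boundary, then $F$ and $F'$ are pages of supporting open books. Conversely, a Weinstein open book with page $F$ gives such a splitting with $F'=F$. Any convex Morse function can be rearranged to give such a splitting.
\item[(H4)] If $E\subset R_+$ is a Lagrangian disk, then an exterior collar of $Y$ is the union of an $n$-handle with core $E^\uparrow$ and an $(n+1)$-handle. This is a trivial bypass. When $Y$ is half of an open book, adding this $n$-handle is a positive stabilization.
\end{enumerate}

\subsection{Legendrians carried by a page}

A \textbf{growing handle} is a piece of Legendrian in $\Gamma\times\R^2$ which, over a Darboux chart $J^1\R^{n-1}\subset\Gamma$, has the generating family
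$$\eta^3/3-(t+Q(q))\eta,$$
where $Q$ is a nondegenerate quadratic form. The function $t$ has one critical point on it, of some index $j\leq n-1$. Up to isotopy, a growing handle is the lift of an \emph{embedded} exact Lagrangian cobordism, which is cylindrical outside an arbitrarily small neighborhood of an isotropic $j$-disk \cite{DR,BST}. We write $D\natural D'$ for two proper Legendrians joined by a growing $1$-handle.

\begin{defn}
A Weinstein domain $F$ \textbf{carries} a pair $(Y,D)$ if $Y$ is obtained from $H(F)$ by attaching $(n+1)$-handles, and the proper Legendrian $D$ is the lift of an embedded exact Lagrangian in $F$, continued by a cylinder which avoids these handles.
\end{defn}

\begin{lem} \label{lem:carry}
Suppose $F$ carries $(Y,D)$.
\begin{enumerate}
\item[(a)] The domain $F$ still carries the pair after an isotopy of $D$, after appending a growing handle to $D$, or after attaching an $(n+1)$-handle away from $\partial D$.
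\item[(b)] Let $K\subset\Gamma$ be a Legendrian sphere meeting $\partial D$ in a disk or in all of $K$. Let $L\subset W_K$ be an embedded exact Lagrangian cobordism starting at $\partial D$, given by a fixed model in an arbitrarily small neighborhood of the descending manifold and cylindrical elsewhere. Then the result of attaching an $n$-handle along $K$ and extending $D$ by $L$ is carried by $F$ with one more $n$-handle.
\end{enumerate}
\end{lem}

\begin{proof}
Isotopies extend to ambient isotopies, and the statement about $(n+1)$-handles is the definition. The other two operations are supported near an isotropic submanifold of dimension at most $n-1$. The dual spheres have dimension $n-1$ and miss $\partial D$, while $\dim\Gamma=2n-1$. After a perturbation fixing $\partial D$, the support therefore misses the dual spheres. It then flows down to $\partial F$, and the operation can be performed there.
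\end{proof}

\section{Legendrian movies} \label{sec:movies}

\begin{defn}
A \textbf{crossing} is the trace of a regular homotopy $\Sigma_t$, $0\leq t\leq 1$, of the following form. It is supported in a chart $J^1\R^{n-1}\subset\Gamma$ containing two sheets
$$s'=j^1(c+|q|^2),\qquad s_t=j^1\big((1-t)b(q)\big),$$
where $b\geq 0$ is a radially nonincreasing bump function and $b(0)>c>0$.
\end{defn}

The moving sheet descends. Hence the trace has $u\geq 0$, with $u>0$ on $s_t$ at the point where it meets $s'$.

\begin{prop} \label{prop:movie}
Let $n\geq 3$, let $W$ be a Weinstein page of $(M,\xi)$, and let $\Lambda$ be a closed connected Legendrian. There are proper Legendrians $A_0,\ldots,A_N$ in $H(W)$, all with connected boundary, such that:
\begin{itemize}
\item $W$ carries $(H(W),A_0)$;
\item up to isotopy, $A_i$ is obtained from $A_{i-1}$ by appending a growing handle or a crossing;
\item $\Lambda$ is isotopic to $A_N\cup\Delta^\uparrow$ for a Lagrangian disk $\Delta\subset R_+$.
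\end{itemize}
\end{prop}

\begin{proof}
\noindent\textbf{\emph{Step 1}} We present $\Lambda$ as a movie.

A generic $\Lambda$ misses the core of the complementary handlebody, so a contact flow pushes it into $W\times(-1,1)$. Its projection meets the core of $W$ transversely, in finitely many points of the critical handles. Near these points we isotope $\Lambda$ to disjoint parallel copies of cocores at height zero. We then replace $W$ by a thin neighborhood of its core. Now $\Lambda\cap H(W)$ consists of these disks, and the rest of $\Lambda$ lies in $\Gamma\times\R^2$.

Generically $t|_\Lambda$ is Morse. Its regular levels project to Legendrians $\Sigma_t\subset\Gamma$, which are embedded except at finitely many times, when there is one transverse double point. The two sheets there have different values of $u$, since $\Lambda$ is embedded. So one of them descends relative to the other. Two transverse Legendrian sheets are locally equivalent to the $1$-jets of $0$ and $|q|^2$. By the parametric Morse lemma, the event is a crossing, up to an ambient isotopy of $\Gamma$.

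\medskip
\noindent\textbf{\emph{Step 2}} Any critical point of index less than $n$ can be made a growing handle.

At a critical point, $\Lambda$ is tangent to $\partial_u$. In a suitable chart it is generated by a function $f(q,u)$, with $t=\partial f/\partial u$. By changing the cubic terms of $f$ we can change the Hessian of $t$ arbitrarily. A small change, cut off at a small scale, creates no new critical points. Finitely many such changes, on nested balls, replace the Hessian by any nondegenerate form of the same index. If the index is less than $n$, we choose this form to be positive on $\partial_u$. The front then has a cusp edge, and the Morse lemma gives the model of a growing handle.

\medskip
\noindent\textbf{\emph{Step 3}} We rearrange the events.

A growing $0$-handle can be performed earlier, by carrying a tiny unknot along a path which avoids the slices. We move all of them to the start. A growing $1$-handle is determined by a framed isotropic arc with ends on the slice. Transport this arc backwards in time by ambient isotopies. By general position, it misses the points where events occur, and its ends miss the belt spheres of critical points of positive index. So all growing $1$-handles can be performed next. These modifications leave the crossings untouched, and are therefore isotopies of $\Lambda$.

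Let $A_0$ be the union of the cocores with all the $0$- and $1$-handles. It is carried by $W$. Since $\Lambda$ is connected and $n\geq 3$, both $A_0$ and $\partial A_0$ are connected.

Now reverse time by $(t,u)\mapsto(-t,-u)$. Apply Step 2 and the same rearrangement to the minima of $-t$, and to those critical points of index one which join distinct components of a sublevel set. These form a tree of $0$- and $1$-handles. The end of the movie thus has the form $\Delta^\uparrow$, for a Lagrangian disk $\Delta$ near $\Gamma$.

The remaining critical points have index between $2$ and $n-1$, and we make them growing handles. None of them decreases the number of components of the slice. The last slice is a sphere, so all these slices are connected.
\end{proof}

\section{Slots} \label{sec:slots}

\subsection{Threading a slot}

\begin{defn}
A \textbf{slot} on $Y$ consists of an $n$-handle along a sphere $K$, with cocore $C$, followed by an $(n+1)$-handle along a pair of disks $(C',C)$. The disk in the negative region is the cocore itself, while $C'\subset R_+\cup W_K$ is any Lagrangian disk agreeing with $C$ near the boundary. We write $Y'$ for the resulting manifold.
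\end{defn}

A slot leaves $R_-$ and $\Gamma$ unchanged. We next describe how to slide the boundary of a Legendrian over its $n$-handle. This is a version of the handle slides in \cite{CM,HH}.

\begin{defn}
The sphere $K$ is a \textbf{bubble} on a Legendrian $\Sigma\subset\Gamma$ if $K\cap\Sigma$ is a disk $K_+$ of full dimension, and $\Sigma$ leaves $K$ downwards. That is, near $\partial K_+$ in $J^1K$, the Legendrian $\Sigma$ is the $1$-jet of a function which vanishes on $K_+$ and strictly decreases beyond it.
\end{defn}

Suppose $K$ is a bubble on $\partial D$. Identify a neighborhood of the descending manifold in $W_K$ with a neighborhood of the zero section in $(T^*\R^n,dp\wedge dx)$, the negative end being at infinity. Let $\Omega\subset\R^n$ be the union of a large ball and the cone over $K_+$, with smoothed boundary. Take the union of $\Omega$ and the outward conormal of $\partial\Omega$, round the corner, and continue by the cylinder over the rest of $\partial D$. The outward conormal matches the downward sheet, because the jet coordinate on $J^1K$ is $-p$.

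We obtain an embedded exact Lagrangian cobordism $L\subset W_K$ whose positive end misses $\partial C$. Let $D*K\subset Y'$ be $D\cup L$, continued by a cylinder past the $(n+1)$-handle. By Lemma \ref{lem:carry}, if $F$ carries $(Y,D)$, then $F$ with one more $n$-handle carries $(Y',D*K)$.

\begin{lem} \label{lem:thread}
Let $\partial D$ be disjoint from $K$. Extend $D$ through the slot by cylinders, inserting between the two handles the trace of an isotopy which crosses $\partial C$ once, transversely and in the positive Reeb direction. Then, after an isotopy of $D$, the sphere $K$ is a bubble on $\partial D$ and this extension is isotopic to $D*K$.
\end{lem}

\begin{proof}
Identify a neighborhood of $C$ with $T^*D^n$, with $C$ the fiber over the origin. Near the crossing, the moving Legendrian is the conormal of a smooth hypersurface which moves in the direction of its coorientation. After shrinking the neighborhood, we may assume that this hypersurface is $\{x_1=c\}$ and that no other sheet is present. We take this neighborhood as the handle.

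At $c=0$, the complement of the crossing point flows down to a Legendrian in $\Gamma$ which ends conormally on the equator $\{x_1=0\}$ of $K$. Adding the hemisphere $\{x_1\leq 0\}$ gives a Legendrian $\Sigma$ on which $K$ is a bubble. In the construction of $L$, replace $\Omega$ by a half-space, deformed near the origin to $\{x_1\leq c\}$. This gives cobordisms $L_c$ from $\Sigma$ whose positive ends perform the given isotopy.

For $c>0$, the cobordism $L_c$ is isotopic to $L$ without its boundary crossing $\partial C$. For $c<0$, we can push $\partial\Omega$ out to infinity without crossing the origin, which shrinks $L_c$ to a collar of $\Sigma$. The lemma follows.
\end{proof}

\subsection{Absorbing a crossing}

\begin{prop} \label{prop:absorb}
Let $D_1$ be obtained from $D_0$ by appending a crossing, and suppose $\partial D_1$ is connected. Consider a slot whose attaching sphere $K$ is a bubble on $\partial D_1$, disjoint from the chart of the crossing. Then $K$ is isotopic to a bubble $K_0$ on $\partial D_0$ such that, transporting the slot along this isotopy,
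$$(Y',D_0*K_0)\cong(Y',D_1*K).$$
\end{prop}

\begin{proof}
Write $\Sigma_t$ for the regular homotopy of the crossing.

\medskip
\noindent\textbf{\emph{Step 1}} We move the bubble so that $K_+$ contains the sheet $s_1$.

An isotopy of $K$ through bubbles on $\Sigma_1$ changes $D_1*K$ by an isotopy. Near a point of $\partial K_+$, use the coordinates of $J^1\Sigma_1$. There $K$ is the product of $\R^{n-2}$ with a curve, whose Lagrangian projection follows the axis and then enters the half-plane of positive slope. Bend the curve within this half-plane so that for a while it runs backwards, close to the axis.

The front of $K$ now has a cusp edge just beyond $\partial K_+$. The next sheet runs backwards with positive slope, so it passes just below $\Sigma_1$. Thus $K$ has a thin tongue, whose upper sheet is part of $\Sigma_1$ except near the rim. Since $\Sigma_1$ is connected, we can extend the tongue along an arc avoiding $s'$ until it covers $s_1$. A sufficiently thin tongue meets no other part of $K\cup\Sigma_1$.

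Call the result $K_1$. It meets the chart in $s_1$ and in one sheet just below $s_1$. Let $K_t$ be obtained from it by replacing $s_1$ with $s_t$. The sheet $s_t$ stays above the lower sheet, so every $K_t$ is embedded. The sphere $K_0$ is a bubble on $\Sigma_0$.

\medskip
\noindent\textbf{\emph{Step 2}} We simplify $D_1*K_1$.

In the negative region, the $(n+1)$-handle is attached along the cocore itself. The slot therefore contains a product $W_{K_1}\times[-\eps,0]$, whose last coordinate is $u$ in the collar. The incoming dividing set is $\Gamma\times\{0\}$ and the outgoing one is $\Gamma\times\{-\eps\}$.

The cobordism $L$ begins with a cobordism $P$ in the collar, from $\Sigma_1$ to a link $K_1\sqcup\Sigma'$. The component $K_1$ is then capped by the descending disk. The cylinder over $\Sigma'$ runs up $W_{K_1}\times\{0\}$ and returns along $W_{K_1}\times\{-\eps\}$. We retract this fold. It becomes $\Sigma'\times\gamma$, where $\gamma$ is an arc in $\{u\leq 0\}$ which turns back immediately after $P$. The same description applies to $D_0*K_0$.

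\medskip
\noindent\textbf{\emph{Step 3}} We push the crossing into the handle.

The cobordism $P$ is cylindrical over the region swept by $s_t$, so the crossing commutes with it. Hence $D_1*K_1$ is isotopic to the union of the following pieces:
\begin{itemize}
\item $D_0$, followed by the corresponding cobordism from $\Sigma_0$ to $K_0\sqcup\Sigma'$;
\item the trace of $K_t$, followed by the descending disk of $K_1$;
\item $\Sigma'\times\gamma$, where $\gamma$ turns back after this trace.
\end{itemize}
The trace has $u>0$ at the one point where $K_t$ meets $\Sigma'$, while $\gamma$ lies in $\{u\leq 0\}$. We may therefore retract $\gamma$, through embeddings, until it turns back before the trace begins.

Nothing now accompanies the trace. An ambient isotopy extending $K_t$ identifies $W_{K_1}$ with $W_{K_0}$, relative to the part of the collar below the trace. It turns the second piece into the descending disk of $K_0$. What remains is $D_0*K_0$, in the form given by Step 2.
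\end{proof}

\section{Ladders and staircases} \label{sec:ladders}

\subsection{Definitions}

A family of Lagrangian disks is \textbf{trivial} if it consists of the standard fillings of standard unknots in disjoint Darboux balls. Removing $m$ trivial disks from the standard $2n$-ball leaves a ball with $m$ Weinstein handles of index $n-1$. Putting the disks back attaches the cancelling $n$-handles.

\begin{defn}
A \textbf{ladder} of length $m$ consists of an open book $\OB(G^{2n},\phi)$ of the standard sphere, together with Lagrangian disks $C_1,\ldots,C_m$ and $E_0,\ldots,E_m$ in $G$ with Legendrian boundary. Writing $C_j'=\phi^{-1}(C_j)$, we require:
\begin{enumerate}
\item[(L1)] $G$ is a standard ball with three Weinstein $n$-handles. The $C_j$ form a trivial family in this ball, and their boundaries miss the attaching spheres.
\item[(L2)] $C_i'\cap C_j=\emptyset$ for $i<j$.
\item[(L3)] $E_k$ is disjoint from $C_i'$ for $i\leq k$ and from $C_j$ for $j>k$.
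\item[(L4)] $E_{k-1}$ is isotopic to $E_k$ in the complement of the $C_i'$, $i<k$, and the $C_j$, $j>k$. During the isotopy the boundary crosses $\partial C_k$ once, transversely and in the positive Reeb direction.
\end{enumerate}
\end{defn}

\begin{thm} \label{thm:ladder}
For $n\geq 7$ there are ladders of every length.
\end{thm}

By a \textbf{triple fibration} we mean a Lefschetz fibration $X\to D^2$ obtained from the trivial fibration of a ball by three stabilizations, in the sense of \cite{GP}. Its total space is a standard ball. If $S$ is its fiber, we identify a family of consecutive pages in $\partial X$ with $S\times I$, with Reeb field along $I$.

\begin{defn}
A \textbf{staircase} of dimension $d\geq 2$ and length $m$ consists of a triple fibration with fiber $S^{2d}$, closed connected Legendrians $\ell_1,\ldots,\ell_m\subset\partial X$, and connected exact Lagrangian fillings $o_j\subset X$, such that:
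\begin{enumerate}
\item[(S1)] $\ell_j\subset S\times I_j$ for disjoint intervals $I_1<\cdots<I_m$. There is a Lagrangian disk $c\subset S$ with Legendrian boundary such that each $\ell_j$ meets $c\times I$ transversely in one point.
\item[(S2)] Any two of the $o_j$ can be made disjoint by a compactly supported Hamiltonian isotopy of one of them.
\item[(S3)] Each $o_j$ is a disk, or becomes one after appending a growing $2$-handle.
\end{enumerate}
The staircase is \textbf{split} if the $o_j$ form a trivial family of disks.
\end{defn}

\subsection{Suspension}

We pass between these notions by suspending the Lefschetz fibration, as in Seidel \cite{Se10}.

\begin{lem} \label{lem:suspend}
Given a staircase, there is a triple fibration whose fiber $G$ is $X$ with three critical handles attached away from the $\ell_j$, with the following properties. Let $\phi$ be its monodromy, and let $C_j\subset G$ be $o_j$ extended by a cylinder. After a common isotopy of the $C_j$, there are Lagrangians $C_j'$ and disks $E_k$ satisfying \textup{(L2)--(L4)}, such that $E_m$ meets each $C_j$ transversely in one point. Each $C_j'$ is Hamiltonian isotopic to $\phi^{-1}(C_j)$ relative to the boundary. If the $o_j$ are disjoint, one isotopy serves for all $j$.
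\end{lem}

\begin{proof}
Let $v_1,v_2,v_3$ be the vanishing cycles of $X$. Let $G$ be the Lefschetz fibration with fiber $S$ over a large disk, with critical values $x_1,x_2,x_3,x_1',x_2',x_3'$ placed from left to right on a horizontal line. The vanishing cycle of both $x_a$ and $x_a'$, along an upward path, is $v_a$. The left half of $G$ is $X$.

The upper semicircle $\mu_a$ from $x_a$ to $x_a'$ defines a matching sphere $V_a$. It is the union of a disk in $X$ and the core of the handle belonging to $x_a'$. So the $V_a$ are the vanishing cycles of a triple fibration with fiber $G$, whose monodromy we take to be $\phi=\tau_{V_3}\tau_{V_2}\tau_{V_1}$.

View $X$ as $S\times D^2$ with three handles, using the radial Liouville form on $D^2$. Let $R\subset D^2$ be the union of a small central disk, the \emph{palm}, and the sectors over the $I_j$, the \emph{fingers}. The backward Liouville flow moves each $o_j$ into the union of three sets: the product of $S$ with the palm, its product with the $j$th finger, and an arbitrarily thin neighborhood of the three thimbles. Over the finger, $o_j$ is the cylinder on $\ell_j$.

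Embed $R$ in the base of $G$, preserving area. Place the palm at the upper left, above the semicircles, with the thimble paths descending to $x_1,x_2,x_3$. Place the fingertips on the top of the boundary, where they appear in the order $1,\ldots,m$ from right to left. This puts the $C_j$ in position.

We apply $\phi^{-1}$ one twist at a time. The sphere $V_3$ meets the configuration only along the third thimble. By \cite[Section 16]{Se08}, $\tau_{V_3}^{-1}$ carries this thimble, up to an isotopy over a neighborhood of $\mu_3$, to the thimble over the path obtained by a clockwise half twist. That path follows the upper side of $\mu_3$ to $x_3'$. We straighten it so that it passes above and to the right of $\mu_1$ and $\mu_2$. Then $\tau_{V_2}^{-1}$ affects only the second thimble, and after the same straightening $\tau_{V_1}^{-1}$ affects only the first.

The three paths now end at $x_1',x_2',x_3'$. Slide the palm to the upper right, keeping the fingertips fixed, and let $C_j'$ be the resulting image of $C_j$. Our isotopies are exact because the configuration is simply connected. Since each $\ell_j$ is connected, they extend to Hamiltonian isotopies relative to the boundary, as claimed.

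Let $\gamma_k$ be an arc across the base which starts at the bottom, passes between $x_3$ and $x_1'$, and ends between the fingertips $k$ and $k+1$. We can draw the fingers and the arcs so that $C_i'$ projects to the right of $\gamma_k$ for $i\leq k$, and $C_j$ projects to its left for $j>k$. Let $E_k$ be the product disk $c\times\gamma_k$, made cylindrical near its boundary. This gives (L2) and (L3).

To pass from $\gamma_{k-1}$ to $\gamma_k$, we move the upper end counterclockwise across the $k$th fingertip. By (S1), this gives (L4). Finally, we arrange that $\gamma_m$ crosses each finger of the left palm once, close to its tip. By (S1) again, $E_m$ meets each $C_j$ once.
\end{proof}

\begin{cor} \label{cor:ladder}
A split staircase of dimension $n-1$ gives a ladder of the same length with page of dimension $2n$.
\end{cor}

\begin{proof}
Change $\phi$ by an isotopy so that $C_j'=\phi^{-1}(C_j)$ for all $j$. Condition (L1) holds because the staircase is split.
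\end{proof}

\begin{lem} \label{lem:split}
A staircase of dimension $d$ gives a split staircase of dimension $d+1$ and the same length.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:suspend}. In a collar of $G$, append the growing handles of (S3) to both $C_j$ and $C_j'$. By general position these handles miss one another, the other $\ell_i$, the attaching spheres and $\partial E_m$. So we may assume that the $C_j$ and $C_j'$ are disks.

Choose angles $\theta_1<\theta_1'<\cdots<\theta_m<\theta_m'$. Let $\ell_j^+\subset\OB(G,\phi)$ be the union of $C_j$ in the page at angle $\theta_j$ and $C_j'$ in the page at angle $\theta_j'$. We round the corner along the binding into the wedge between these pages. After rescaling the Liouville form, the Legendrian lifts of all the Lagrangians we use stay as close to their pages as we like. Then (S1) holds, with the disk $E_m$.

It remains to show that the $\ell_j^+$ form a standard unlink. We do this by moving the angles. Two disks may pass each other whenever they are disjoint in $G$. Nothing happens near the binding, since the boundaries $\partial C_j$ are disjoint.

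By (L2), we can move each $C_i'$ forward past all the $C_j$ with $j>i$. Continue moving the primed disks forward through the monodromy. This turns $C_j'$ into $\phi(C_j')$, which we isotope to a second copy of $C_j$. The cyclic order is now
$$\theta_1'<\cdots<\theta_m'<\theta_1<\cdots<\theta_m.$$
We wish to move $\theta_k'$ past $\theta_j$ whenever $j<k$. We perform these exchanges one at a time. Before each one we make the two disks disjoint, using (S2), and afterwards we undo that isotopy.

At the end, the $\ell_j^+$ are thin doubles of disks lying in disjoint wedges. They form a standard unlink, and so bound a trivial family of disks.
\end{proof}

\section{A staircase in the jet space} \label{sec:staircase}

We now construct staircases of every length $m$ and every dimension $d\geq 5$. By Lemma \ref{lem:split} and Corollary \ref{cor:ladder}, this proves Theorem \ref{thm:ladder}, with $n=d+2$. We work in $(J^1\R^d,dz-p\,dq)\subset S^{2d+1}$.

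\subsection{Three cones}

Consider the graph with vertices $\sigma,\sigma'$, vertices $\alpha_i,\beta_i,\kappa_i$ for $1\leq i\leq m$, and vertices $\gamma_i$ for $1\leq i<m$. It has the following edges, whenever both endpoints exist:
\begin{itemize}
\item edges of type $12$: $\sigma\alpha_i$ and $\gamma_{i-1}\beta_i$;
\item edges of type $23$: $\sigma'\beta_i$ and $\alpha_i\gamma_i$;
\item edges of type $13$: $\kappa_i\alpha_i$, $\kappa_i\beta_i$ and $\kappa_i\gamma_i$.
\end{itemize}
For $a=1,2,3$, let $\Theta_a$ be the cone on the union of the edges whose type contains $a$. The components of the pairwise intersections are all contractible:
\begin{itemize}
\item $\Theta_1\cap\Theta_2$ consists of the star of $\sigma$ and components $x_i\ni\beta_i$;
\item $\Theta_2\cap\Theta_3$ consists of the star of $\sigma'$ and components $y_i\ni\alpha_i$;
\item $\Theta_1\cap\Theta_3$ consists of the stars $w_i$ of the $\kappa_i$.
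\end{itemize}
The triple points are the $\alpha_i$, $\beta_i$ and $\gamma_i$.

We call $x_i,y_i,w_i$ the \textbf{$i$th wall}. Let $\Theta^k$ be obtained from $\Theta_1\sqcup\Theta_2\sqcup\Theta_3$ by gluing along all of the above components except those in the first $k$ walls. Inspecting the three kinds of triple point gives:
\begin{equation} \label{eq:cocycle}
\text{at a triple point, $1$ is glued to $3$ exactly when $2$ is glued to both.}
\end{equation}
For $j<k$, let $\Theta^{j,k}\subset\Theta^k$ be the union of the lower sides of the walls $j+1,\ldots,k$. These are the copies of $x_i$ and $w_i$ in $\Theta_1$ and the copies of $y_i$ in $\Theta_2$.

\begin{lem} \label{lem:complex}
The complex $\Theta^k$ is homotopy equivalent to a circle for $k<m$, and to a point for $k=m$. The inclusion $\Theta^{j,k}\subset\Theta^k$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The complex $\Theta^k$ is homotopy equivalent to the nerve of its cover by the three cones. The two stars give a spanning tree of the nerve. The other edges are $x_i,y_i,w_i$ for $i>k$. The triple points $\alpha_i,\beta_i,\gamma_i$, $i>k$, give $2$-cells with the respective relations
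$$w_i=y_i,\qquad w_i=x_i,\qquad w_i=x_{i+1}y_i.$$
We can collapse these cells successively through the free edges $y_m,w_m,x_m,y_{m-1},\ldots$. Only the loop $x_{k+1}$ remains, or nothing if $k=m$.

In $\Theta^{j,k}$, the three pieces of each wall are joined at $\alpha_i$ and $\beta_i$ to form a tree. Consecutive trees meet at $\gamma_i\in\Theta_1$. The end $\gamma_i\in\Theta_2$ of $y_i$ is identified with $\gamma_i\in\Theta_1$ only when $x_{i+1}$ is glued, that is, when $i=k<m$. In this case there is a single loop, and it crosses $x_{k+1}$ once.
\end{proof}

\subsection{The Legendrians}

Embed the $2$-complex $\Theta_1\cup\Theta_2\cup\Theta_3$ in $\R^d$. Choose smooth regular neighborhoods $B_a=\{\rho_a\geq 0\}$ of the $\Theta_a$, with transverse boundaries, whose intersections are regular neighborhoods of the corresponding intersections of cones. Each $B_a$ is a ball. We take $B_2$ thicker than the other two, so that near $\gamma_i$ its boundary cuts the tube $B_1\cap B_3$ in a $(d-1)$-ball.

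Let $b_a=e^{-1/\rho_a}$ on the interior of $B_a$, extended by zero. Set
$$z_0=0,\qquad z_a=b_1+\cdots+b_a,\qquad L_a=j^1z_a.$$
Near $\partial B_a$ choose a vector field $e_a$ with $d\rho_a(e_a)=1$, and with $d\rho_{a'}(e_a)=0$ near $\partial B_{a'}$ for $a'\neq a$.

\begin{lem} \label{lem:ribbon}
There is a triple fibration whose boundary open book has a page $S$ which is transverse to $\partial_z$ and contains the parts of $L_0,\ldots,L_3$ over a large ball in $\R^d$.
\end{lem}

\begin{proof}
Let $v=\sum\chi(\rho_a)\rho_a^2e_a$, where $\chi$ is a cutoff function equal to $1$ near $0$. Add to it a small outward field near the boundary of the large ball. We can take $v$ to be $C^1$-small, and we have $db_a(v)=b_a$ wherever $b_a$ is sufficiently small. Near $L_a$ consider the hypersurface
$$z-z_a=(p-dz_a)(v).$$
These hypersurfaces agree wherever two of the $L_a$ come together, so they form a single hypersurface transverse to $\partial_z$. Its Liouville field covers $v$, is tangent to each $L_a$, and expands $p-dz_a$ exponentially. Hence $L_0\cup\cdots\cup L_a$ has arbitrarily thin neighborhoods $S_a$ in it which are Liouville domains.

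The domain $S_0$ is a ribbon of a Legendrian disk, so it is a page of the trivial open book. Suppose $S_{a-1}$ is a page. Over $B_a$, the Legendrian $L_a$ meets $S_{a-1}$ in a collar of $\partial B_a$. The rest of $L_a$ over $B_a$ is the core of a handle, whose attachment gives $S_a$.

Join this collar to $L_{a-1}|_{B_a}$ by a small U-turn along $\partial B_a$. We obtain an embedded Lagrangian disk $E\subset S_{a-1}$, with the same boundary as the core. The push-off $E^\uparrow$ runs back along the collar, turns, and continues just above $L_{a-1}$. It differs from the core by a Reidemeister I move, spun along $\partial B_a$, and an isotopy through graphs lying above $z_{a-1}$. By (H4), $S_a$ is a page of the stabilization along $E$. Take $S=S_3$.
\end{proof}

Glue the interiors of the $B_a$ according to the pattern which defines $\Theta^k$. The result $N^k$ is an open regular neighborhood of $\Theta^k$, immersed in $\R^d$. A point $y\in N^k$ over $q$ belongs to some of the balls. By \eqref{eq:cocycle}, the corresponding intervals $[z_{a-1}(q),z_a(q)]$ fit together into one interval, whose interior we call $I(y)$. The intervals $\{q\}\times I(y)$ sweep out an open subset of $\R^{d+1}$. It is the region $\{0<z<z_3\}$, cut open along the first $k$ walls.

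Fix $0<\delta\ll\eps\ll 1$. Remove $\delta$ from both ends of each interval, make the resulting edge a cusp edge, and translate upwards by $k\eps$. We obtain an embedded region $Q_k$ of the form
$$Q_k=\big\{(q,\ \mu+A\eta-\eta^3/3)\ :\ \eta^2<A\big\},$$
where $\mu$ and $A$ are functions on $N^k$. We call such a region a \textbf{lens}. Its boundary is the front of a Legendrian $\ell_k$.

As $\delta\to 0$, the Legendrian $\ell_k$ approaches a subset of $\bigcup L_a$, translated by $k\eps$. So the $\ell_k$ lie in disjoint slabs of pages, in increasing order. Let $c$ be the fiber of $S$ through a point of $L_3$ lying over the interior of $B_3$, away from $B_1$, $B_2$ and the support of $v$. Each $\ell_k$ has exactly one sheet there. This proves (S1).

\subsection{The fillings}

The symplectization of $J^1\R^d$ is the set of covectors in $T^*\R^{d+1}$ which are positive on $\partial_z$. We regard it as part of the completion of $X$. As in \cite{NZ}, we use graphs over open sets.

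Let $Q$ be a lens, and let $f$ be a smooth function of $(q,\eta)$ on $\{\eta^2\leq A\}$ with $\partial_\eta f>0$. On $Q$ we have
$$d\eta=\frac{\nu}{A-\eta^2},\qquad \nu=dz-d\mu-\eta\,dA,$$
and along the boundary $\nu$ is the covector representing the Legendrian $\ell$. So the graph of $df$ is an embedded exact Lagrangian which extends smoothly and transversely to the contact boundary along $\ell$. We make it cylindrical far out, inside an arbitrarily thin cone around $\ell$. The admissible functions form a convex set. The resulting filling $o$ is therefore independent of $f$, up to compactly supported Hamiltonian isotopy.

Let $o_k$ be this filling for $Q_k$. It is an orientable thickening of $\Theta^k$ of dimension at least six. By Lemma \ref{lem:complex} it is a disk or $S^1\times D^d$. In the second case, represent the generator of $\pi_1$ by a circle on the cusp edge. Its projection bounds an embedded disk in $\R^d$ which leaves the lens along the outward normal. Extending the lens thinly over this disk, along a generic isotropic lift, is a growing $2$-handle. This proves (S3).

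For (S2), fix $j<k$ and let $U=\overline{Q_j\cap Q_k}$. Let $U_+\subset\partial U$ be the union of the parts lying on the top of $Q_k$ and on the bottom of $Q_j$.

\begin{lem} \label{lem:product}
Each component of $U$ is a product cobordism on its part of $U_+$.
\end{lem}

\begin{proof}
Put $\eps'=(k-j)\eps$. The set $U$ is swept out by intervals, one for each pair $(x,y)\in N^j\times N^k$ over a common point such that $I(x)$ overlaps $I(y)+\eps'$, after trimming by $\delta$. The intervals of $N^k$ subdivide those of $N^j$. So there are two cases: $I(y)\subset I(x)$, or $I(y)$ lies below $I(x)$.

With one exception, noted below, the conditions defining $U$ and $U_+$ say that certain sums of the $b_a$ exceed small constants. The field $\sum\chi(\rho_a)e_a$ increases each $b_a$ where it is small and positive. These conditions therefore only remove a collar from the open set on which those sums are positive.

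The first case gives one component. It is an interval bundle over $N^k$ minus a collar, and hence a thickening of $\Theta^k$. It does not reach the bottom of $Q_j$. The top of $Q_k$ lies in $Q_j$ where $I(x)$ extends above $I(y)$. So here $U_+$ is a regular neighborhood of the graph $\Theta^{j,k}$ in the boundary. Its inclusion is a homotopy equivalence by Lemma \ref{lem:complex}. By general position, the rest of the boundary has the same fundamental group, which is $\Z$ or trivial. The Whitehead group vanishes and $d+1\geq 6$, so the s-cobordism theorem applies.

In the second case, $x$ and $y$ lie on opposite sides of a wall $i\leq j$. Pairs over $w_i$ continue to pairs over $y_i$ at $\alpha_i$, and to pairs over $x_i$ at $\beta_i$. They do not join at $\gamma_i$, because $i+1\leq k$, so that $x_{i+1}$ is cut in $N^k$. Each $i\leq j$ thus gives one component, lying over a regular neighborhood of a \emph{tree}.

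The exceptional condition appears near the end $\gamma_i$ of $w_i$. There the two intervals are separated by a gap of length $b_2$, so the neighborhood is truncated along the $(d-1)$-ball where $b_2$ reaches $\eps'-2\delta$. The component is therefore a ball. Its part of $U_+$ consists of a piece of the top of $Q_k$ and a piece of the bottom of $Q_j$. Each is a copy of the truncated neighborhood minus a collar, and they meet exactly over the truncating face. Their union is a ball in the boundary, so this component is also a product.
\end{proof}

\begin{lem}
The fillings $o_j$ and $o_k$ can be made disjoint.
\end{lem}

\begin{proof}
The Legendrians $\ell_j$ and $\ell_k$ are disjoint, so their conormals are linearly independent wherever the fronts meet. By a partition of unity, there is a vector field $w$ near the two fronts with $\nu(w)>0$ along $\ell_k$ and $\nu(w)<0$ along $\ell_j$. It leaves $U$ through $U_+$ and enters through the rest of the boundary. By Lemma \ref{lem:product}, it extends over $U$ so that every trajectory leaves. Hence there is a smooth function $g$ on $\R^{d+1}$ with $dg(w)>0$ on $U$.

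Let $\eta_j$ and $\eta_k$ be the coordinates on the two lenses. Define the fillings by the functions
$$f_j=r\eta_j+Tz,\qquad f_k=r\eta_k+Tz+g,$$
where $r>0$ is small and $T$ is large. Both are admissible, and on $Q_j\cap Q_k$ we have
$$d(f_k-f_j)(w)=dg(w)+r\,(d\eta_k-d\eta_j)(w).$$
The last term is positive near $\partial U$, by the choice of $w$. On the rest of $U$ it is smaller in absolute value than $dg(w)$, provided $r$ is small. So the two graphs are disjoint.
\end{proof}

This proves (S2), and completes the proof of Theorem \ref{thm:ladder}.

\section{Proofs of the main theorems} \label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:page}} \label{sec:page}

\begin{proof}
Choose $A_0,\ldots,A_N$ and $\Delta$ as in Proposition \ref{prop:movie}. Let $m$ be the number of crossings, and choose a ladder of length $m$. The connected sum of the two open books supports $(M,\xi)$ and has page $W\natural G$. We form the sum away from the movie.

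\medskip
\noindent\textbf{\emph{Step 1}} The ladder decomposes $M$ into slots.

Let $G_0$ be $G$ with the disks $C_j$ removed, and put $F_0=W\natural G_0$. By (L1), $F_0$ is a Weinstein domain, obtained from $W$ by attaching $m$ handles of index $n-1$ and three of index $n$.

Both halves of the open book are obtained from $H(F_0)$ by attaching $m$ handles of index $n$. So $M$ consists of $H(F_0)$, then $n$-handles $h_1,\ldots,h_m$, then $(n+1)$-handles $g_1,\ldots,g_m$, and finally a second copy of $H(F_0)$. We place the monodromy in $R_+$. The belt sphere of $h_j$ is then $(C_j,C_j)$, and the attaching sphere of $g_i$ is $(C_i',C_i)$. By (L2) these are disjoint for $i<j$, so we may attach the handles in the order
$$h_1,\ g_1,\ h_2,\ g_2,\ \ldots,\ h_m,\ g_m.$$
Each pair $(h_k,g_k)$ is a slot. Let $Y_k$ be $H(F_0)$ together with the first $k$ slots. By (L3), $E_k$ is a disk in the positive region of $\partial Y_k$.

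Let $K$ be the attaching sphere of $h_k$. By (L4) and Lemma \ref{lem:thread}, after an isotopy $K$ is a bubble on $\partial E_{k-1}$, and $E_{k-1}^\downarrow*K$ is isotopic to $E_k^\downarrow$.

\medskip
\noindent\textbf{\emph{Step 2}} We run the movie, using one slot for each crossing.

Join $\partial A_0$ to $\partial E_0$ by an isotropic arc. We transport this arc through the movie and through the slots, avoiding all events by general position, and use it to define the sums $\natural$ below. We claim that if $A_i$ contains $k$ crossings, then $(Y_k,A_i\natural E_k^\downarrow)$ is carried by a domain $F_k$ obtained from $F_0$ by attaching $k$ handles of index $n$.

For $i=0$, and when $A_i$ arises by a growing handle, this follows from Lemma \ref{lem:carry}(a). Suppose $A_i$ arises from $A_{i-1}$ by the $k$th crossing. The slot is disjoint from the movie. Step 1 and Proposition \ref{prop:absorb} therefore give
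$$A_i\natural E_k^\downarrow\ \cong\ (A_i\natural E_{k-1}^\downarrow)*K\ \cong\ (A_{i-1}\natural E_{k-1}^\downarrow)*K_0,$$
where $K_0$ is isotopic to $K$. The claim follows from Lemma \ref{lem:carry}.

\medskip
\noindent\textbf{\emph{Step 3}} We add the cap.

The boundary of $A_N\natural E_m^\downarrow$ bounds the Lagrangian disk $\Delta\natural E_m\subset R_+$. Attach the trivial bypass of (H4) along this disk, and close up the Legendrian with the core $(\Delta\natural E_m)^\uparrow$. The result is the connected sum of $A_N\cup\Delta^\uparrow$ with the thin double of $E_m$, so it is isotopic to $\Lambda$. By Lemma \ref{lem:carry}, it is carried by a domain $F$ obtained from $F_m$ by attaching one $n$-handle.

The complement of $H(F)$ in $M$ consists of $(n+1)$-handles and a copy of $H(F_0)$. Turned upside down, it is a contact handlebody. By (H3), $F$ is the page of a supporting open book, and $\Lambda$ lies on it.

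\medskip
\noindent\textbf{\emph{Step 4}} We identify $F$ as a smooth manifold.

Relative to $W$, it has $m$ handles of index $n-1$ and $m+4$ of index $n$. The sphere used for the $k$th slot is isotopic, in the dividing set $\partial F_0$, to the original attaching sphere of $h_k$. By (L1), that sphere cancels the $k$th $(n-1)$-handle. So these $m$ pairs of handles cancel algebraically over $\Z[\pi_1W]$, and hence smoothly, by the Whitney trick. Four $n$-handles remain.

Finally, $M$ is obtained from $H(W)$ by attaching handles of index greater than $n$. So $\pi_{n-1}(W)\to\pi_{n-1}(M)$ is injective. This map factors through $\pi_{n-1}(F)$, and therefore the four attaching spheres are null-homotopic.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:count}

We use three known results.
\begin{itemize}
\item The sphere $S_-=\OB(T^*S^n,\tau^{-1})$ is overtwisted \cite{CMP}.
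\item Overtwisted contact structures on a closed manifold which are homotopic as almost contact structures are isotopic \cite[Corollary 1.3]{BEM}.
\item If $F^{2n}$ is a Weinstein domain with $n\geq 3$ and $H_n(F)\neq 0$, then $F$ is Weinstein homotopic to a domain with the smoothly minimal number of handles \cite[Theorem 1.1]{La}.
\end{itemize}

\begin{proof}
By the first two results,
$$(M,\xi)\# S_-\cong(M,\xi_0)\# S_-.$$
The right side has an open book with page $W\natural T^*S^n$. On the left side, let $\Lambda$ be the zero section in a page of $S_-$. Legendrian surgery along a sphere on a page composes the monodromy with its Dehn twist \cite{vK}. Surgery along $\Lambda$ and a Reeb push-off therefore turns $S_-$ into the standard sphere $\OB(T^*S^n,\tau)$, and recovers $(M,\xi)$.

Apply Theorem \ref{thm:page} to $\Lambda$ and the open book on the right side. We find an open book $\OB(F,\psi)$ with $\Lambda$ on its page, where $F$ is diffeomorphic to $W$ with five $n$-handles attached along null-homotopic spheres. Then
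$$(M,\xi)\cong\OB(F,\psi\tau_\Lambda^2),$$
which proves the first assertion.

Now take a convex Morse function for $\xi_0$ with $\Crit(M,\xi_0)$ critical points. By (H3) it splits $M$ into two handlebodies, so one of them gives a page $W$ with at most $\Crit(M,\xi_0)/2$ handles. The page $F$ just constructed has a smooth decomposition with five more handles, and $H_n(F)\neq 0$. By Lazarev's theorem it has a Weinstein decomposition with at most as many. Using this decomposition for both halves of the open book gives
$$\Crit(M,\xi)\leq\Crit(M,\xi_0)+10.$$
Exchanging $\xi$ and $\xi_0$ completes the proof.
\end{proof}

\begin{thebibliography}{BCHH}

\bibitem[BC]{BC} S. Bai and L. C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, Compos. Math. 159 (2023).

\bibitem[BEM]{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015).

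\bibitem[BST]{BST} F. Bourgeois, J. Sabloff and L. Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. 15 (2015).

\bibitem[BCHH]{BCHH} J. Breen, A. Christian, K. Honda and Y. Huang, \emph{Convex hypersurface theory in contact topology}, arXiv:1907.06025.

\bibitem[BHH]{BHH} J. Breen, K. Honda and Y. Huang, \emph{The Giroux correspondence in arbitrary dimensions}, arXiv:2307.02317.

\bibitem[CM]{CM} R. Casals and E. Murphy, \emph{Legendrian fronts for affine varieties}, Duke Math. J. 168 (2019).

\bibitem[CMP]{CMP} R. Casals, E. Murphy and F. Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. 32 (2019).

\bibitem[CE]{CE} S. Courte and T. Ekholm, \emph{Lagrangian fillings and complicated Legendrian unknots}, arXiv:1712.07849.

\bibitem[CoMa]{CoMa} S. Courte and P. Massot, \emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

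\bibitem[DR]{DR} G. Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).

\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \emph{Convex symplectic manifolds}, Proc. Sympos. Pure Math. 52, Part 2 (1991).

\bibitem[EO]{EO} J. Etnyre and B. Ozbagci, \emph{Invariants of contact structures from open books}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[Gi91]{Gi91} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991).

\bibitem[Gi02]{Gi02} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Vol. II, Beijing (2002).

\bibitem[GP]{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017).

\bibitem[HH]{HH} K. Honda and Y. Huang, \emph{Bypass attachments in higher-dimensional contact topology}, arXiv:1803.09142.

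\bibitem[vK]{vK} O. van Koert, \emph{Lecture notes on stabilization of contact open books}, arXiv:1012.4359.

\bibitem[La]{La} O. Lazarev, \emph{Simplifying Weinstein Morse functions}, Geom. Topol. 24 (2020).

\bibitem[NZ]{NZ} D. Nadler and E. Zaslow, \emph{Constructible sheaves and the Fukaya category}, J. Amer. Math. Soc. 22 (2009).

\bibitem[Sa]{Sa} K. Sackel, \emph{Getting a handle on contact manifolds}, arXiv:1905.11965.

\bibitem[Se08]{Se08} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society (2008).

\bibitem[Se10]{Se10} P. Seidel, \emph{Suspending Lefschetz fibrations, with an application to local mirror symmetry}, Comm. Math. Phys. 297 (2010).

\end{thebibliography}

\end{document}
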